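# Stable fluctuations of the giant component in hyperbolic and geometric inhomogeneous random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit law of the size of the giant component in the hyperbolic random graph for all $\alpha\in(1/2,1)$, and in geometric inhomogeneous random graphs of any dimension with degree exponent in $(2,3)$. In the hyperbolic graph the fluctuations have order $n^{1/(2\alpha)}$ and are $2\alpha$-stable. The same stable variable governs the numbers of components and of isolated vertices. At $\alpha=1$, the number of isolated vertices, standardised by its mean and variance, converges to a normal law of variance $1/2$. This answers two questions of Fountoulakis and Yukich.

## 1. Introduction

The hyperbolic random graph (HRG) of Krioukov et al. [13] has parameters $\alpha>1/2$ and $\nu>0$. Put $R=2\log(n/\nu)$. Place $n$, or Poisson$(n)$, independent points in a hyperbolic disc of radius $R$, with uniform angles and radial density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. Join two points if their distance $h$ is at most $R$. At temperature $T\in(0,1)$, join them instead with probability $(1+e^{(h-R)/(2T)})^{-1}$. Geometric inhomogeneous random graphs (GIRGs) [4] extend the model to tori of any dimension.

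### Previous results

*The giant.* For $\alpha\in(1/2,1)$, Bode, Fountoulakis and Müller [3] proved that a giant component exists. Fountoulakis and Müller [7] proved a law of large numbers for its size. Kiwi and Mitsche [12] found the order of the second component. For a class of models containing GIRGs, Jorritsma, Komjáthy and Mitsche [11] determined the cluster-size decay and the large deviations of the giant.

To my knowledge, neither the order nor the law of the typical fluctuations was known. Gaussian limits are known for various non-spatial inhomogeneous graphs, see for example [1, 5].

*Isolated vertices.* For the Poisson HRG at $T=0$, Fountoulakis and Yukich [8] proved that the number of isolated vertices has variance of order $n^{3-2\alpha}$, $n\log n$ and $n$ for $\alpha<1$, $\alpha=1$ and $\alpha>1$ respectively. They showed that the central limit theorem holds for $\alpha>1$ and fails for $\alpha<1$. They asked whether there is a normal limit at $\alpha=1$, and whether there is any limit law for $\alpha<1$ (Remarks (ii) and (v) in their Section 1.2).

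*Stable limits.* Hirsch and Owada [9] proved stable limits for tree and clique counts in the age-dependent random connection model. Hirsch, Owada and Tong [10] did so for stars, including edges, and for cliques in the HRG. Stable limits are also known for the volume of heavy-tailed Boolean models [2]. These results concern local statistics.

### What is new

Let $S_a$, for $1<a<2$, be the stable variable with
$$\mathbb E e^{isS_a}=\exp\int_0^\infty(e^{isx}-1-isx)\,a x^{-a-1}dx .$$
For the size $L$ of the largest component of the HRG with $T=0$, we prove that
$$\frac{L-\theta n}{n^{1/(2\alpha)}}\Rightarrow c_L\,S_{2\alpha}\qquad\text{for all }\alpha\in(1/2,1),\ \nu>0 .$$
Here $\theta$ is the constant of [7], and $c_L\in(0,\infty)$ is identified below. Centring at the mean, we prove the same for all $T<1$, for GIRGs in all dimensions, and after bond percolation. We also answer both questions of [8]. The giant at the critical value $\alpha=1$ is not treated.

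### Method

The key idea comes from [9]: the contribution of a hub concentrates around a function of its weight, so the statistic behaves like an i.i.d. heavy-tailed sum.

The giant is not a sum of local contributions. We therefore apply the idea to the *change caused by inserting a vertex*. A hub of weight $w$ enlarges the giant by about $c_Lw$, by attaching small components to it. (For weights of order $n$, this mechanism drives the upper large deviations in [11].) A truncated Efron–Stein argument then replaces the covariance computations of [9].

## 2. Model and results

Let $\mathbb T_n$ be the $d$-dimensional torus of volume $n$, with the maximum norm. There are $N$ vertices, where $N=n$ or $N$ is an independent Poisson$(n)$ variable. They have independent uniform positions $x_i$ and independent weights $W_i\ge1$ of density $f_n$. Given these, each pair $ij$ is joined independently with probability $p_n(|x_i-x_j|^d,W_i,W_j)$, symmetric in the weights. Call the graph $G$.

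Fix $a,\delta\in(1,2]$ and a non-increasing $\varphi:(0,\infty)\to[0,1]$. Let $f(w)=aw^{-a-1}$ on $[1,\infty)$, with mean $m=a/(a-1)$. We assume the following, for some $c_0,C>0$.

- **(A1)** $|f_n(w)-f(w)|\le Cf(w)\,(1\wedge w/n)^a$.
- **(A2)** $c_0\mathbf 1\{t\le c_0ww'\}\le p_n(t,w,w')\le C(1\wedge ww'/t)^\delta$.
- **(A3)** $p_n(t_n,w_n,w_n')\to\varphi(s)$ whenever $t_n,w_n,w_n'=o(n)$ and $t_n/(w_nw_n')$ tends to a continuity point $s>0$ of $\varphi$.
- **(A4)** For every $0<\gamma<(a\wedge\delta)-1$,
$$\iint\!\!\int_{\mathbb T_n}\big|p_n(|x|^d,w,w')-\varphi(|x|^d/(ww'))\big|\,dx\,f(w)f(w')\,dw\,dw'=O(n^{-\gamma}).$$

A GIRG with Pareto weights and degree exponent $a+1$ has $f_n=f$ and $p_n=\varphi(t/(ww'))$. The usual profiles are $\varphi(s)=p\mathbf 1\{s\le\beta\}$ and $\varphi(s)=p(1\wedge\beta/s)^{\delta'}$ with $\delta'>1$. The assumptions are then immediate. We verify them for the HRG in Section 8.

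**The limit graph.** Take a Poisson process on $\mathbb R^d\times[1,\infty)$ of intensity $dx\,f(w)dw$. Add a root at the origin with an independent weight $W_o$ of density $f$. Join pairs independently with probability $\varphi(|x-x'|^d/(ww'))$. Let $\mathcal C_o$ be the component of the root, and put $\theta=\mathbb P(|\mathcal C_o|=\infty)$. For a finite vertex set $A$, define
$$\operatorname{cap}(A)=\int_{\mathbb R^d}\Big(1-\prod_{u\in A}\big(1-\varphi(|y|^d/W_u)\big)\Big)dy,\qquad \kappa=\int_{\mathbb R^d}\varphi(|y|^d)\,dy .$$

Let $L$ be the size of the largest component of $G$. Let $Z$, $I$ and $M$ be its numbers of components, isolated vertices and edges. Set
$$c_L=\mathbb E[\operatorname{cap}(\mathcal C_o);|\mathcal C_o|<\infty],\qquad c_Z=-\mathbb E\Big[\frac{\operatorname{cap}(\mathcal C_o)}{|\mathcal C_o|};|\mathcal C_o|<\infty\Big],$$
$$c_I=-\kappa\,\mathbb E[W_oe^{-\kappa mW_o}],\qquad c_M=\kappa m .$$
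The edge count, treated for the threshold HRG in [10], is included for the joint statement.

**Theorem 1.** *Let $1<a<2$ and $F\in\{L,Z,I,M\}$. Then $0<|c_F|<\infty$, and the following hold.*

1. $\mathbb E\big|F-\mathbb EF-c_F\sum_{i\le N}(W_i-\mathbb EW_i)\big|=o(n^{1/a})$. *Consequently*
$$n^{-1/a}\,(L-\mathbb EL,\ Z-\mathbb EZ,\ I-\mathbb EI,\ M-\mathbb EM)\Rightarrow(c_L,c_Z,c_I,c_M)\,S_a .$$
2. $\operatorname{Var}F=\Theta(n^{3-a})$.
3. *If $\delta>2-1/a$, then $\mathbb EL=\theta n+o(n^{1/a})$.*

Since $(3-a)/2>1/a$, the standard deviation is of larger order than the typical fluctuation.

**Theorem 2.** *Let $a=2$. Then*
$$\frac{I-\mathbb EI}{\sqrt{n\log n}}\Rightarrow\mathcal N(0,c_I^2),\qquad \operatorname{Var}I\sim2c_I^2\,n\log n .$$
*Hence $(I-\mathbb EI)/\sqrt{\operatorname{Var}I}\Rightarrow\mathcal N(0,1/2)$.*

**Theorem 3.** *Consider the HRG with $\alpha\in(1/2,1]$ and $T\in[0,1)$, and retain each edge independently with probability $p\in(0,1]$. Then (A1)–(A4) hold with $d=1$, $a=2\alpha$, $\delta=2\wedge(1/T)$, weights $W=e^{(R-r)/2}$, and $\varphi(s)=p\,\psi(\pi s/\nu)$. Here $\psi(z)=\mathbf 1\{z\le1\}$ if $T=0$, and $\psi(z)=(1+z^{1/T})^{-1}$ otherwise.*

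Thus for $\alpha<1$ the centring $\theta n$ is valid whenever $T<2\alpha/(4\alpha-1)$. In the standard case $T=0$, $p=1$,
$$c_L=\frac{2\nu}{\pi}\,\mathbb E\Big[\max_{u\in\mathcal C_o}W_u;\ |\mathcal C_o|<\infty\Big].$$

Theorems 1–3 answer both questions of [8]. Remark (v) there also suggests that, for $\alpha<1$, a central limit theorem might hold after conditioning on a suitable event of probability $1-o(1)$. It does not. Such conditioning preserves the stable limit, so by convergence of types no normalisation gives a nondegenerate normal limit.

## 3. Preliminaries

Until the last step of Section 6, $N=N_n$ is an arbitrary deterministic sequence with $N/n\to1$, and $n$ is large. The positive constants $c,C,\varepsilon$ depend only on the model. We write $\mathcal C(u)$ for the component of a vertex $u$.

Fix $0<\gamma<(a\wedge\delta)-1$. By (A2),
$$\int p_n(|x|^d,w,w')\,dx\le Cww',\qquad \int_{|x|>\ell}p_n(|x|^d,w,w')\,dx\le C(ww')^{1+\gamma}\ell^{-d\gamma}. \tag{1}$$
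Since $f_n\le Cf$, a vertex has on average at most $C\ell^{-d\gamma}$ edges longer than $\ell$.

For any vertex property $B$ invariant under relabelling, counting vertices gives
$$\mathbb P\big(|\mathcal C(u)|\le k,\ \text{some vertex of }\mathcal C(u)\text{ has }B\big)\le k\,\mathbb P(u\text{ has }B). \tag{2}$$

Fix a vertex $v$. Put $H=G-v$ and $\Delta=F(G)-F(H)$. Write $\mathbb P_w$ and $\mathbb E_w$ for conditioning on $W_v=w$. Under $\mathbb P_w$ the degree $D$ of $v$ is binomial with mean at most $Cw$. Hence $\mathbb E_wD^q\le C_qw^q$ for all $q\ge1$.

The following is a truncated form of the martingale proof of the Efron–Stein inequality [6].

**Lemma 4.** *Let $g(W_v)$ be integrable, let $b\in[1,\infty]$, and put $X=F-\sum_ig(W_i)$. Then $X-\mathbb EX=X'+X''$, where*
$$\mathbb E X'^2\le N\,\mathbb E[(\Delta-g(W_v))^2;W_v\le b],\qquad \mathbb E|X''|\le2N\,\mathbb E[|\Delta-g(W_v)|;W_v>b].$$

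*Proof.* Generate the edges from independent uniform variables $U_{ij}$, $j<i$. The blocks $\omega_i=(x_i,W_i,(U_{ij})_{j<i})$ are independent. Let
$$\partial_i=\mathbb E[\,\cdot\mid\omega_1,\dots,\omega_i]-\mathbb E[\,\cdot\mid\omega_1,\dots,\omega_{i-1}],\qquad B_i=F(G)-F(G-i)-g(W_i).$$
The variable $X-B_i$ does not depend on $\omega_i$, so $\partial_iX=\partial_iB_i$. Take
$$X'=\sum_i\partial_i(B_i\mathbf 1\{W_i\le b\}),\qquad X''=\sum_i\partial_i(B_i\mathbf 1\{W_i>b\}).$$
The terms of $X'$ are orthogonal. Each $\partial_i$ has norm at most $1$ on $L^2$ and at most $2$ on $L^1$. Exchangeability finishes the proof. ∎

## 4. The components other than the largest

In this section $a<2$. Break ties between largest components by their maximal weight. Put $s(u)=0$ if $u$ lies in the largest component, and $s(u)=|\mathcal C(u)|$ otherwise.

Let $J$ be the least integer with $c_04^J\ge n$. *Layer $j$* consists of the vertices with weight in $[2^j,2^{j+1})$. The *core* consists of those with weight at least $2^J$.

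Climbing through layers is a standard argument (see [3]), and sharp cluster-size tails for GIRGs are in [11]. We prove the version needed under our assumptions.

**Lemma 5.**

1. *With probability at least $1-Ce^{-n^\varepsilon}$, the core induces a connected graph on at least $n^\varepsilon$ vertices.*
2. $\mathbb P_w(v\text{ has no path to a core vertex other than }v)\le Ce^{-(w\wedge n)^\varepsilon}$.
3. $\mathbb E\,s(u)^q\le C_q$ *for every $q\ge1$.*

*In particular, the core lies in the largest component with probability $1-o(1)$.*

*Proof.* We have $f_n\ge f/2$ on $[1,2^{J+1}]$, and $n2^{-aJ}\ge cn^{1-a/2}$. By Chernoff's bound, outside an event of probability $Ce^{-n^\varepsilon}$, every layer $j\le J$ has at least $cn2^{-aj}$ vertices other than $v$. For parts 1 and 2, condition on such weights.

By (A2), the graph on the core dominates an Erdős–Rényi graph with edge probability $c_0$. On $k$ vertices, that graph is disconnected with probability at most $k^2(1-c_0^2)^{k-2}$. This gives part 1.

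Suppose $v$ lies in layer $j$, and put $j_1=(j+1)\wedge J$. Look for a neighbour of $v$ in layer $j_1$, then for a neighbour of that vertex in layer $j_1+1$, and so on up to layer $J$. The step into layer $i$ starts from a vertex of weight at least $2^{i-1}$. The positions of the candidates, and their edges to that vertex, have not yet been examined.

By (A2), each candidate is a neighbour independently with probability at least $c4^i/n$. So the step fails with probability at most $\exp(-c2^{(2-a)i})$. Summing over $i\ge j_1$ gives part 2.

For part 3, let $k\le N$ be large. Consider the event that $k<|\mathcal C(u)|\le2k$ and $\mathcal C(u)$ misses the core. Call a vertex *heavy* if its weight is at least $k^{1/8}$, and *light* otherwise. Tile $\mathbb T_n$ by equal cubes with side in $[1/2,1]$. There are three cases.

* *$\mathcal C(u)$ contains a heavy vertex.* By (2) and part 2, this has probability at most $Ck\exp(-k^{\varepsilon/8})$.
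* *$\mathcal C(u)$ meets a cube containing more than $\sqrt k$ vertices.* By (2) and a binomial tail bound, this has probability at most $Cke^{-\sqrt k}$.
* *Neither holds.* Then the component of $u$ in the graph of light vertices meets at least $\sqrt k$ cubes and has no heavy neighbour. Condition on the set of heavy labels and on the light graph, with its positions and weights. Except with probability $e^{-ck^{3/4}}$, there are at least $cnk^{-1/4}$ heavy vertices. Their positions are still independent and uniform. Since $c_0k^{1/8}\ge1$, each is adjacent to the component independently with probability at least $c\sqrt k/n$. So this case has probability at most $Ce^{-ck^{1/4}}$.

Summing over dyadic $k$ gives $\mathbb E[|\mathcal C(u)|^q;\mathcal C(u)\text{ misses the core}]\le C_q$.

On the event in part 1, exactly one component meets the core. A sum of powers of component sizes is smallest when the omitted component is the largest, so
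$$\sum_us(u)^q=\sum_{\mathcal C\text{ not the largest}}|\mathcal C|^{q+1}\le\sum_{\mathcal C\text{ missing the core}}|\mathcal C|^{q+1}.$$
Off that event the left side is at most $N^{q+1}$. Taking expectations proves part 3.

The last assertion follows from part 1 and the bound $\mathbb P(\max_us(u)\ge n^\varepsilon)\le C_qNn^{-\varepsilon q}$. ∎

## 5. The effect of one hub

Call a vertex set *$K$-tame* if its cardinality, its spatial diameter and all its weights are at most $K$. Let $V_{j,K}$ count the $K$-tame components of $H$ that have $j$ vertices and contain a neighbour of $v$.

**Lemma 6.** *Let $a\in(1,2]$ and fix $j,K$. If $w=w_n\to\infty$ and $w=o(n)$, then in $L^2(\mathbb P_w)$*
$$\frac{V_{j,K}}{w}\to\frac1j\,\mathbb E\big[\operatorname{cap}(\mathcal C_o);\ |\mathcal C_o|=j,\ \mathcal C_o\text{ is $K$-tame}\big].$$
*Also $\mathbb P(|\mathcal C(u)|=j)\to\mathbb P(|\mathcal C_o|=j)$.*

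*Proof.* By translation invariance, place $v$ at the origin. For $A=\{(x_i,w_i)\}_{i\le j}$, let $Q_n(A)$ be the probability that the random graph on $A$ is connected. Let $\chi_n(A,\zeta)$ be the probability that a further vertex $\zeta$ has a neighbour in $A$. Put
$$\Lambda_n(A)=\iint\chi_n(A,(x,w'))\,f_n(w')\,dw'\,dx .$$
Let $Q$ and $\Lambda$ be the corresponding quantities in the limit graph. Then
$$\mathbb E_wV_{j,K}=\binom{N-1}{j}n^{-j}\int_{A\text{ tame}}Q_n(A)\Big(1-\frac{\Lambda_n(A)}n\Big)^{N-1-j}\chi_n(A,v)\prod_if_n(w_i)\,dw_i\,dx_i. \tag{3}$$

Substitute $x_i=w^{1/d}y+z_i$ with $z_1=0$. The Jacobian is $w$. The variables $z_i,w_i$ range over a bounded set, and the range of $y$ exhausts $\mathbb R^d$. By (A3), almost everywhere,
$$Q_n\to Q,\qquad \chi_n(A,v)\to1-\prod_i\big(1-\varphi(|y|^d/w_i)\big).$$
Also $\Lambda_n\to\Lambda$. Indeed, after centring at $x_1$, its integrand converges almost everywhere and is dominated by $C_K(1\wedge w'/|x|^d)^\delta f(w')$.

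By (A2), $\chi_n(A,v)\le C_K(1\wedge|y|^{-d})^\delta$, which is integrable. Dominated convergence gives
$$\frac{\mathbb E_wV_{j,K}}w\to\frac1{j!}\int_{A\text{ tame}}Q(A)e^{-\Lambda(A)}\operatorname{cap}(A)\prod_{i=1}^jf(w_i)\,dw_i\prod_{i=2}^jdz_i .$$
By the Mecke formula, the law of $\mathcal C_o$ on $\{|\mathcal C_o|=j\}$ has density $Qe^{-\Lambda}\prod_if(w_i)/(j-1)!$. So the mean has the stated limit.

The factorial moment $\mathbb E_w[V_{j,K}(V_{j,K}-1)]$ is the analogous integral over two tame sets $A,A'$. Its prefactor tends to $(j!)^{-2}$. Apart from the weight densities, its integrand is
$$Q_n(A)Q_n(A')\,\chi_n(A,v)\chi_n(A',v)\,\mathbb P(\text{no edge between }A,A')\Big(1-\frac{\Lambda_n(A\cup A')}n\Big)^{N-1-2j}.$$
Make the same substitution in both sets. For $y\ne y'$, the distance between $A$ and $A'$ tends to infinity, so the no-edge probability tends to $1$. Moreover,
$$\Lambda_n(A)+\Lambda_n(A')-\Lambda_n(A\cup A')=\iint\chi_n(A,\cdot)\chi_n(A',\cdot)f_n\to0$$
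by (1), because every point is far from at least one of the two sets. By dominated convergence, $w^{-2}\mathbb E_wV_{j,K}^2$ tends to the square of the limiting mean. This proves the first claim.

The computation (3) without the factor $\chi_n(A,v)$ gives
$$\mathbb P(|\mathcal C(u)|=j,\ \mathcal C(u)\text{ is $K$-tame})\to\mathbb P(|\mathcal C_o|=j,\ \mathcal C_o\text{ is $K$-tame}).$$
A component with at most $k\le K$ vertices that is not $K$-tame has a weight above $K$ or an edge longer than $K/k$. So (1) and (2) give
$$\mathbb P(|\mathcal C(u)|\le k,\ \mathcal C(u)\text{ is not $K$-tame})\le Ck\big(K^{-a}+(K/k)^{-d\gamma}\big). \tag{4}$$
Letting $K\to\infty$ proves the second claim. ∎

**Proposition 7.** *Let $a<2$ and $F\in\{L,Z,I,M\}$, or let $a=2$ and $F=I$. Then $0<|c_F|<\infty$. The function*
$$e_n(w)=w^{-2}\,\mathbb E_w(\Delta-c_Fw)^2$$
*is bounded uniformly in $n$ and $w$. Moreover, $e_n(w_n)\to0$ whenever $w_n\to\infty$ and $w_n=o(n)$.*

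*Proof.* In this proof $\mathcal C(u)$ and $s(u)$ refer to $H$, which is our model with $N-1$ vertices. Fix $q>1$ with $q/(q-1)<a$. Let $\xi(u)\ge0$ be a function of $(H,u)$ invariant under relabelling. The position of $v$ is uniform and independent of $H$. So (1) and Hölder's inequality give
$$\mathbb E_w\sum_{u\sim v}\xi(u)\le Cw\,\mathbb E[W_u\xi(u)]\le Cw\,\|\xi(u)\|_q. \tag{5}$$

*Step 1: $\mathbb E_w|\Delta|^3\le Cw^3$.* For $Z$, $I$ and $M$, this follows from $|\Delta|\le1+D$.

For $L$, let $Y$ be the total size of the components of $H$, other than the largest, that are adjacent to $v$. Then $0\le\Delta\le1+Y$, and
$$Y\le\sum_{u\sim v}s(u)\le D^{5/6}\Big(\sum_{u\sim v}s(u)^6\Big)^{1/6}.$$
By Cauchy–Schwarz, (5) and Lemma 5,
$$\mathbb E_wY^3\le(\mathbb E_wD^5)^{1/2}\Big(\mathbb E_w\sum_{u\sim v}s(u)^6\Big)^{1/2}\le Cw^3 .$$

Thus $(\Delta/w)^2$ is uniformly integrable. It remains to show that $0<|c_F|<\infty$, and that $\Delta/w\to c_F$ in probability when $w\to\infty$ and $w=o(n)$.

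*Step 2: $F=M$.* Here $\Delta=D$ is binomial. The substitution $x=w^{1/d}y$ and dominated convergence give
$$\mathbb E_wD/w\to\iint\varphi(|y|^d/w')f(w')\,dy\,dw'=\kappa m>0 .$$
Chebyshev's inequality gives the claim.

*Step 3: $F=I$.* We have $|\Delta+V_{1,K}|\le1+\sum_{u\sim v}\mathbf 1\{W_u>K\}$. By (5), the sum has mean at most $CwK^{-a/q}$. Apply Lemma 6 and let $K\to\infty$. This gives
$$\Delta/w\to-\mathbb E[\operatorname{cap}(\mathcal C_o);|\mathcal C_o|=1]=c_I<0 .$$
The equality holds because $\operatorname{cap}(\{o\})=\kappa W_o$ and, given $W_o$, the root has Poisson$(\kappa mW_o)$ degree.

*Step 4: $F=L$ and $F=Z$.* Fix $K$. By Lemma 5, with probability $1-o(1)$ the largest component of $H$ contains the core of $H$, has more than $K$ vertices, and is adjacent to $v$.

On this event, $\Delta=1+Y$ for $F=L$. For $F=Z$, $-\Delta$ is the number of other components of $H$ adjacent to $v$. So in the two cases $\Delta$ differs from
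$$1+\sum_{j\le K}jV_{j,K}\qquad\text{and}\qquad-\sum_{j\le K}V_{j,K}$$
respectively by at most $\sum_{u\sim v}\xi_K(u)$, where $\xi_K(u)=s(u)\mathbf 1\{\mathcal C(u)\text{ is not $K$-tame}\}$.

For $k\le K$, the probability that $\xi_K(u)>0$ is at most $C/k$ plus the right side of (4). It therefore tends to $0$ as $K\to\infty$, uniformly in $n$. By Cauchy–Schwarz and Lemma 5, so does $\|\xi_K(u)\|_q$. By (5), so does $w^{-1}\mathbb E_w\sum_{u\sim v}\xi_K(u)$.

By Lemma 6,
$$w^{-1}\sum_{j\le K}jV_{j,K}\to\mathbb E[\operatorname{cap}(\mathcal C_o);\mathcal C_o\text{ is $K$-tame}].$$
These limits increase to $c_L$ as $K\to\infty$. They are bounded, because $\sum_j jV_{j,K}\le Y$ with probability $1-o(1)$ and $\mathbb E_wY\le Cw$. Hence $c_L<\infty$ and $\Delta/w\to c_L$ for $F=L$. In the same way $\Delta/w\to c_Z$ for $F=Z$. Finally, $c_L\ge|c_Z|\ge|c_I|>0$. ∎

## 6. Limit laws and variances

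**The sum of the weights.** By (A1),
$$\int|f_n-f|\,dw=O(n^{-a}\log n),\qquad\int w\,|f_n-f|\,dw=O(n^{1-a}). \tag{6}$$
So the weights can be coupled to agree, with probability $1-o(1)$, with $N$ independent variables of density $f$. Also $N|\mathbb EW_1-m|=O(n^{2-a})=o(n^{1/a})$.

Put $\Sigma=\sum_i(W_i-\mathbb EW_i)$. The classical limit theorems for Pareto sums give
$$n^{-1/a}\Sigma\Rightarrow S_a\quad(a<2),\qquad(n\log n)^{-1/2}\Sigma\Rightarrow\mathcal N(0,1)\quad(a=2). \tag{7}$$

**Proof of Theorem 1(1).** Apply Lemma 4 with $g(w)=c_Fw$ and $b=Kn^{1/a}$. By Proposition 7 and dominated convergence,
$$\mathbb EX'^2\le Cn\int_1^be_n(w)w^{1-a}dw=Cn^{2/a}\int_{n^{-1/a}}^Ke_n(n^{1/a}t)\,t^{1-a}dt=o(n^{2/a}).$$
Since $e_n$ is bounded,
$$\mathbb E|X''|\le Cn\int_b^\infty w^{-a}dw\le CK^{1-a}n^{1/a}.$$
Let $n\to\infty$ and then $K\to\infty$. This gives $\mathbb E|F-\mathbb EF-c_F\Sigma|=o(n^{1/a})$. The joint limit follows from (7).

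**Proof of Theorem 1(2).** We always have $|\Delta|\le N$. Lemma 4 with $g=0$ and $b=\infty$ therefore gives
$$\operatorname{Var}F\le Cn\,\mathbb E(W_1\wedge n)^2\le Cn^{3-a}.$$

Conversely, the projections $\mathbb E[F\mid W_i]-\mathbb EF$ are orthogonal, and $H$ is independent of $W_v$. Hence
$$\operatorname{Var}F\ge N\operatorname{Var}(\mathbb E[\Delta\mid W_v]).$$
There is $\eta>0$ such that $|\mathbb E_w\Delta|\ge|c_F|w/2$ for all $1/\eta\le w\le\eta n$. Otherwise some sequence would contradict Proposition 7. Decrease $\eta$ so that $f_n\ge f/2$ on this range. Then $\mathbb E[\Delta\mid W_v]$ has second moment at least $cn^{2-a}$, while its mean is bounded. This gives the lower bound.

**Proof of Theorem 2.** Apply Lemma 4 with $g(w)=c_Iw$ and $b=\sqrt n$. Substituting $w=n^t$,
$$\mathbb EX'^2\le Cn\log n\int_0^{1/2}e_n(n^t)\,dt=o(n\log n),\qquad\mathbb E|X''|\le C\sqrt n .$$
The normal limit follows from (7).

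Next take $g(w)=c_I(w\wedge n)$ and $b=\infty$. Using $|\Delta|\le N$,
$$\operatorname{Var}\Big(I-c_I\sum_i(W_i\wedge n)\Big)\le Cn\log n\int_0^1e_n(n^t)\,dt+Cn^3\,\mathbb P(W_1>n)=o(n\log n).$$
By (A1), $\operatorname{Var}(W_1\wedge n)=2\log n+O(1)$. Hence $\operatorname{Var}I\sim2c_I^2n\log n$.

The factor $2$ arises because weights between $\sqrt n$ and $n$ carry half the variance but are too rare to affect the limit law.

**Poisson $N$.** The statements above hold for every deterministic sequence $N\sim n$. They therefore hold uniformly over $|N-n|\le n^{2/3}$. The complementary event has superpolynomially small probability, and $0\le F\le N^2$, so it contributes negligibly to all the moments considered.

Let $\mu(N)=\mathbb E[F\mid N]$. In the stated range its increments are $\mathbb E\Delta=O(1)$. Thus
$$\mathbb E(\mu(N)-\mu(n))^2=O(n). \tag{8}$$
Conditioning on $N$ now transfers the linear approximation with an extra error $O(\sqrt n)$, and the variances with an extra term $O(n)$. Both are negligible. The limits (7) transfer by the same conditioning. ∎

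## 7. The mean: proof of Theorem 1(3)

By (8), we may take $N$ Poisson. Since $\delta>2-1/a$ and $a>2-1/a$, we can choose $\gamma$ with
$$1-1/a<\gamma<(a\wedge\delta)-1 .$$
Let $k=\lfloor n^\eta\rfloor$ with $\eta>0$ small. Let $\Phi$ count the vertices in components of size at most $k$. If $L>k$, then $N-L-\Phi=\#\{u:s(u)>k\}$. So Lemma 5 gives
$$\mathbb EL=n-\mathbb E\Phi(G)+o(1).$$
Adding or deleting one edge changes $\Phi$ by at most $2k$.

Let $G_n^*$ be the Poisson model with weight density $f$ and edge probability $\varphi(t/(ww'))$. It also satisfies (A1)–(A4). Couple it with $G$ using the same positions, the same variables $U_{ij}$, and maximal couplings of the weights.

By (1) and (6), the expected number of edges at vertices whose two weights differ is $O(n^{2-a})$. By (A4), the expected number of other discrepant edges is $O(n^{1-\gamma})$. Hence
$$|\mathbb E\Phi(G)-\mathbb E\Phi(G_n^*)|\le Ckn^{1-\gamma}.$$

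Keep $k$ fixed and put $\pi(n')=\mathbb E\Phi(G_{n'}^*)/n'$ for $n'\ge n$. By the Mecke formula, this is the probability that a vertex added at the origin has a component of size at most $k$.

Delete all edges longer than $\ell=n^{1/d}/(8k)$. By (1), this changes $\pi(n')$ by at most $Ck\ell^{-d\gamma}$. After the deletion, the event depends only on the ball of radius $k\ell=n^{1/d}/8$, so its probability is the same for all $n'\ge n$. By Lemma 6, $\pi(n')\to\mathbb P(|\mathcal C_o|\le k)$ as $n'\to\infty$. Therefore
$$|\pi(n)-\mathbb P(|\mathcal C_o|\le k)|\le Ck^{1+d\gamma}n^{-\gamma}.$$

Finally, Lemmas 5 and 6 give $\mathbb P(s(u)=j)\to\mathbb P(|\mathcal C_o|=j)$ for each $j\ge1$. By Fatou's lemma and Lemma 5, $\mathbb P(k<|\mathcal C_o|<\infty)\le C_qk^{-q}$ for every $q$. Combining these estimates,
$$\mathbb EL=\theta n+O(k^{1+d\gamma}n^{1-\gamma}).$$
For small $\eta$ the error is $o(n^{1/a})$. ∎

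## 8. The hyperbolic graph: proof of Theorem 3

Give the point with polar coordinates $(r,\vartheta)$ the position $n\vartheta/(2\pi)\in\mathbb T_n$ and the weight $e^{(R-r)/2}$. A change of variables gives
$$f_n(w)=f(w)\,\frac{\big(1-(\nu w/n)^{2a}\big)_+}{(1-(\nu/n)^a)^2},$$
which implies (A1). Weights above $n/\nu$ do not occur, and for them we define $p_n=\varphi(t/(ww'))$.

Take two points with radii $r,r'$, weights $w,w'$, torus distance $t$ and hyperbolic distance $h$. Their edge probability is $p\,\psi(\rho)$, where $\rho=e^{(h-R)/2}$. Note that $\psi(z)\le1\wedge z^{-\delta}$. Put
$$z=\frac{\pi t}{\nu ww'},\qquad\sigma=\frac{\nu ww'}n=e^{(R-r-r')/2},\qquad\lambda=\frac{\nu(w\vee w')}n=e^{-(r\wedge r')/2}.$$
Then $\lambda\le\sigma\wedge1$ and $z\sigma=\pi t/n\le\pi/2$. The hyperbolic law of cosines reads
$$\cosh h=\cosh(r-r')+2\sinh r\sinh r'\sin^2(z\sigma). \tag{9}$$
Multiplying by $2e^{-R}$ gives
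$$\rho^2=(1-e^{-2r})(1-e^{-2r'})\frac{\sin^2(z\sigma)}{\sigma^2}+e^{-R}\big(2\cosh(r-r')-e^{-h}\big).$$
The last term lies in $[0,2\lambda^2]$. Hence
$$(1-\lambda^4)\frac{\sin(z\sigma)}\sigma\le\rho\le z+2\lambda. \tag{10}$$

**(A3).** Here $\lambda\to0$, $z\sigma\to0$ and $z\to\pi s/\nu$. So (10) gives $\rho\to\pi s/\nu$.

**(A2).** If $\lambda\le1/2$, then (10) gives $\rho\ge z/2$. If $\lambda>1/2$, then $z\le\pi$. The upper bound follows in both cases.

For the lower bound, $r,r'\le R$ implies
$$\begin{aligned}\cosh R-\cosh(r-r')&=\tfrac12e^R(1-e^{-R-r+r'})(1-e^{-R+r-r'})\\&\ge\tfrac12e^R(1-e^{-r})(1-e^{-r'})\ \ge\ \tfrac12\sigma^2\sinh r\sinh r'.\end{aligned}$$
By (9), $z\le1/2$ therefore forces $h\le R$. The edge probability is then at least $p/2$.

**(A4).** For fixed weights, the integral over $\mathbb T_n$ equals $(2p\nu/\pi)\,ww'\,\mathcal J$, where
$$\mathcal J=\int_0^{\pi/(2\sigma)}|\psi(\rho)-\psi(z)|\,dz .$$
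If $\sigma>1/2$, then $\mathcal J\le\pi$.

Let $\sigma\le1/2$. By (10), both $\rho$ and $z$ lie between $\rho_-=(1-\sigma^4)\sin(z\sigma)/\sigma$ and $z+2\sigma$. Also $\rho_-\ge z/2$. Put $\Psi=\int_0^\infty\psi$. With all the following integrals over $[0,\pi/(2\sigma)]$,
$$\int\psi(z+2\sigma)\,dz\ge\Psi-2\sigma-C\sigma^{\delta-1},\qquad\int\psi(\rho_-)\cos(z\sigma)\,dz\le\frac{\Psi}{1-\sigma^4},$$
$$\int\psi(\rho_-)(1-\cos(z\sigma))\,dz\le C\int z^{-\delta}(z\sigma)^2dz\le C\sigma^{\delta-1}.$$
Since $\psi$ is non-increasing and $\delta\le2$, it follows that $\mathcal J\le C\sigma^{\delta-1}$.

So $\mathcal J\le C\sigma^\gamma$ in all cases, and the integral over $\mathbb T_n$ is at most $C(ww')^{1+\gamma}n^{-\gamma}$. Since $1+\gamma<a$, integrating against $f(w)f(w')$ proves (A4). ∎
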